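\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newenvironment{pf}{\par\noindent Proof: }{\hfill$\blacksquare$\par\medskip}

\title{On finding a buried obstacle in an unknown layered medium
via the time domain enclosure method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A penetrable obstacle is buried in a horizontally layered medium. One scalar wave
is emitted from a ball above the ground and recorded on that ball for a finite
time. In earlier work on the time domain enclosure method the layers are known.
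Here they are an unknown bounded measurable function of the depth. We show that
every record longer than the two-way travel time to the obstacle determines this
travel time and the layers reached within it. The only exception, which does
occur, is an obstacle whose nearest point lies on a horizontal face directly below
the source. We also give an explicit indicator function which does not involve the
background. Finally, if the deep medium differs from the upper one, a longer finite
record determines the layers even beneath the obstacle and removes the exception.
\end{abstract}

\section{Introduction}

A subsurface radar receives the echoes of the soil layers together with the echo of
the object it is looking for, and the layers are seldom known in advance. This paper
studies that situation for a scalar wave.

Write $x=(x',x_3)$ and $\R^3_\pm=\{\pm x_3>0\}$. Let $\cL$ be the set of positive
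functions $\sigma=\sigma(x_3)$ such that $\sigma,1/\sigma\in L^\infty(\R)$ and
$\sigma$ equals a constant $\gamma_+$ for $x_3>0$. The background is an arbitrary
$\gamma_0\in\cL$. The obstacle $D$ is a nonempty bounded open set with
$\ov D\subset\R^3_-$; its boundary may be irregular. The medium is
$\gamma=\gamma_0I_3+h$, where $h$ is a bounded measurable real symmetric matrix
vanishing outside $D$, and $\gamma$ is uniformly positive definite. Except in the
first assertion of Theorem \ref{T3}, the obstacle is of one of two {\it types}: for
some $C'>0$,
$$
\text{(A1)}\ \ h\le -C'I_3\ \text{ a.e. in } D,
\qquad\text{or}\qquad
\text{(A2)}\ \ h\ge C'I_3\ \text{ a.e. in } D.
$$
Let $B$ be the open ball with center $p=(0,0,p_3)$ and radius $\eta<p_3$, and let
$q=(0,0,q_3)$, $q_3=p_3-\eta$, be its lowest point. Take any $f\in L^2(\R^3)$ of one
sign with ${\rm supp}\,f=\ov B$, and let $u$ be the weak solution of
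\begin{equation}\label{wave}
(\partial_t^2-\nabla\cdot\gamma\nabla)u=0\ \ (t>0),\qquad
u(x,0)=0,\quad \partial_tu(x,0)=f(x).
\end{equation}

\medskip
\noindent{\bf Problem.} Suppose that $\gamma_0$, $D$ and $h$ are {\it all unknown}.
From $u$ on $B\times(0,T)$, find the distance to $D$ and the type of the obstacle.
\medskip

The constant $\gamma_+$ can be read off at once. Indeed
$\partial_t^2u=\gamma_+\Delta u$ on $B\times(0,T)$, and $\partial_t^2u\not\equiv0$
there, since $\int fu\,dx<t\|f\|_{L^2}^2$ by the spectral theorem. We therefore
rescale time so that $\gamma_+=1$. The distance in the Problem is the optical distance
$$
l(x,y)=\sup\{\varphi(y)-\varphi(x)\mid \varphi\text{ is Lipschitz and }
\gamma_0|\nabla\varphi|^2\le1\text{ a.e.}\},
$$
with $l(x,B)$ and $l(D,B)$ defined as infima. For two homogeneous layers it is the
travel time given by Snell's law. For $\tau>0$ and $\sigma\in\cL$ put
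$$
w=\int_0^Te^{-\tau t}u(\cdot,t)\,dt,\qquad
v_\sigma=(\tau^2-\nabla\cdot\sigma\nabla)^{-1}f.
$$

Building on \cite{I1,I2}, Ikehata and Kawashita \cite{IK} introduced the indicator
function $I_f(\tau,T)=\int f(w-v_{\gamma_0})dx$ for a known background which equals a
constant $\gamma_->\gamma_+$ in $\R^3_-$. They proved that for $T>2l(D,B)$ its sign
for large $\tau$ gives the type, and that $\tau^{-1}\log|I_f|\to-2l(D,B)$. The case
$\gamma_-<\gamma_+$ was settled in \cite{IKK}, and the regularity of $\partial D$ was
lowered to a cone condition in \cite{KK}. For a rough refractive index, upper and
lower bounds of the distance are given in \cite{I4}. All these results need
$v_{\gamma_0}$ on $B$, either computed or measured beforehand without the obstacle.
This is a serious restriction, because an error in a shallow layer contributes
exponentially more to $I_f$ than the obstacle does.

Unknown backgrounds have been treated in other settings. Oksanen \cite{O} locates an
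inclusion in an unknown smooth background from the Neumann-to-Dirichlet map, that is,
from infinitely many waves. Layered media without an obstacle are recovered from a
point source in \cite{Na,Ra}. The idea that the echoes of layers and of a compact
scatterer can be told apart by the shapes of their fronts underlies the imaging
filters of \cite{BGPT,PH}. We know of no earlier solution of the Problem.

We now state the main result. For a trial background $\sigma\in\cL$ define
$$
N_\sigma(\tau,T)=\|w-v_\sigma\|_{L^2(B)}.
$$
This is computed from the data alone. The first error of $\sigma$ lies at the level
$\zeta(\sigma)$ and at the optical distance $l_\sigma\in(0,\infty]$ from $B$, where
$$
\zeta(\sigma)=\inf\{s\mid\sigma=\gamma_0\text{ a.e. on }(s,\infty)\},\qquad
l_\sigma=\int_{\zeta(\sigma)}^{q_3}\gamma_0^{-1/2}ds.
$$
Let $\Lambda=\{x\in\ov D\mid l(x,B)=l(D,B)\}$ be the set of nearest points. Let
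$n=(0,0,n_3)$ be the point below $B$ with $\int_{n_3}^{q_3}\gamma_0^{-1/2}ds=l(D,B)$.
We call $D$ {\it exceptional} if $\Lambda=\{n\}$ and $\partial D$ contains a
horizontal disc centered at $n$. For example, a strictly convex obstacle is never
exceptional, nor is one whose closure misses the vertical line through $p$.

\begin{Thm}\label{T1}
Let $T>2l(D,B)$ and suppose that $D$ is not exceptional. Then for every $\sigma\in\cL$
\begin{equation}\label{main}
\limsup_{\tau\to\infty}\frac1\tau\log N_\sigma(\tau,T)=-2\min\{l(D,B),\,l_\sigma\}.
\end{equation}
In particular
$$
-2l(D,B)=\min_{\sigma\in\cL}\,\limsup_{\tau\to\infty}\frac1\tau\log N_\sigma(\tau,T),
$$
and the minimum is attained exactly by those $\sigma$ which equal $\gamma_0$ a.e. on
$(n_3,\infty)$.
\end{Thm}

Thus no choice of layers can cancel the first echo of the obstacle. The function
$\min\{l(\cdot,B),l(D,B)\}$ is constant for $x_3\le n_3$, so it can be computed from
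any minimizer. Hence the data determine the set $\{x\mid l(x,B)\ge l(D,B)\}$, which
encloses $D$. The observation time is the same as for a known background, and by the
finite propagation speed a shorter record contains no trace of $D$.

\begin{Cor}\label{C1}
Let two media $(\gamma_0^{(j)},D_j,h_j)$, $j=1,2$, give the same data on
$B\times(0,T)$, where $T$ exceeds twice the smaller of their optical distances from
$B$ to $D_j$. Suppose that neither $\partial D_j$ contains a horizontal disc. Then
these distances are equal, the backgrounds agree above the point $n$, and the
obstacles are of the same type.
\end{Cor}

In most cases the minimization can be avoided. Define the vector
$$
J_f(\tau,T)=\int_Bf\,\nabla'w\,dx,\qquad\nabla'=(\partial_{x_1},\partial_{x_2}),
$$
which involves no background at all. Put $L(s)=l(D+(s,0),B)$ for $s\in\R^2$. Since $L$
is Lipschitz, the differentiability assumed below holds for almost every horizontal
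position of the source.

\begin{Thm}\label{T2}
Let $T>2l(D,B)$. Suppose that $\Lambda\ne\{n\}$ and that $L$ is differentiable at $0$.
Then $\nabla L(0)\ne0$ and $J_f=\tau(\nabla L(0)+o(1))I_f$ as $\tau\to\infty$, and
$$
\lim_{\tau\to\infty}\frac1\tau\log|J_f(\tau,T)|=-2l(D,B).
$$
\end{Thm}

The last theorem covers all obstacles. For $M\ge2$ let ${\mathcal C}(M)$ be the class
of media, with no sign condition on $h$, such that $M^{-1}\le\gamma_0\le M$,
$M^{-1}I_3\le\gamma\le MI_3$, $D\subset\{|x|<M\}$, and one of
$\pm(\gamma_0-1)\ge M^{-1}$ holds a.e. on $(-\infty,-M)$. The last condition takes the
place of the assumption $\gamma_+\ne\gamma_-$ of \cite{IK}.

\begin{Thm}\label{T3}
There are $c,C>0$, depending only on $B$ and $M$, with the following property. If two
media in ${\mathcal C}(M)$ give the same data on $B\times(0,T)$, then their
backgrounds agree a.e. for $x_3>C-cT$. Consequently there is $T_0=T_0(B,M)$ such that,
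for $T>T_0$, the data determine $l(D,B)$ and the type among all media in
${\mathcal C}(M)$ satisfying (A1) or (A2).
\end{Thm}

\begin{Remark}\label{sharp}\rm
(1) The exception in Theorem \ref{T1} is necessary. Let $D$ be an exceptional $C^1$
domain. Near $n$ it coincides with $\{x_3<n_3\}$. Take $h=I_3$ on $D$ and
$\sigma=\gamma_0+{\bf 1}_{\{x_3<n_3\}}$. Then $\gamma=\sigma I_3$ in a neighborhood of
$\{l(\cdot,B)\le l(D,B)\}$. By the finite propagation speed, for $T$ slightly larger
than $2l(D,B)$ the data are those of the medium $\sigma$ without an obstacle. Hence
$N_\sigma=O(e^{-\tau T})$, and (\ref{main}) fails.

(2) In Theorem \ref{T3}, $T_0$ must depend on the size of the obstacles. Split the
cylinder $\{|x'|<\rho,\ -2<x_3<-1\}$ into two parts $D_1$ and $D_2$. The media
$(\gamma_0,D_1,I_3)$ and $(\gamma_0+{\bf 1}_{(-2,-1)},D_2,-I_3)$ coincide for
$|x'|<\rho$, so for a given $T$ they have the same data when $\rho$ is large. Their
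types differ. If $D_1$ is the part $|x'|<1$, their distances differ too. Splitting
along $x_1=0$ shows that, for the type in Corollary \ref{C1}, it is not enough that the
obstacles be non-exceptional.

(3) We do not know whether the contrast at great depth can be dropped from Theorem
\ref{T3}. Theorems \ref{T1} and \ref{T2} do not need it, so they also cover unknown
walls standing in air.
\end{Remark}

Theorem \ref{T1} rests on two facts. The first is a refinement of the monotonicity
inequalities of \cite[Lemma 1.3]{IK}. Let $W=(\tau^2-\nabla\cdot\gamma\nabla)^{-1}f$ and
$v=v_{\gamma_0}$, and let $\Phi_\tau(x,y)$ be the kernel of
$(\tau^2-\nabla\cdot\gamma_0\nabla)^{-1}$. We write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the inner product and norm of $L^2(D)$. From now on the upper sign
refers to (A1) and the lower sign to (A2).

\begin{Lemma}\label{LK}
There are symmetric operators $K=K_\tau$ on $L^2(D)^3$ and constants $c,C,\delta_0>0$,
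independent of $\tau$, such that $\|K\|\le C$ and the following hold.

\noindent(1) $(W-v)(y)=-\langle K\nabla v,\nabla\Phi_\tau(\cdot,y)\rangle$ for
$y\in\R^3_+$.

\noindent(2) $\mp\langle KE,E\rangle\ge c\|E\|^2$ for all $E\in L^2(D)^3$.

\noindent(3) $\|e^\psi Ke^{-\psi}-K\|\le C\delta$ if $\psi$ is bounded and Lipschitz on
$\R^3$, $|\nabla\psi|\le\delta\tau$ and $\delta\le\delta_0$.
\end{Lemma}

The operator $K$ is of the kind used in the factorization method \cite{KG}, and (3) is
an estimate of Agmon's type \cite{Ag}. The proof is in the Appendix.

The second fact is that, at each receiver $y\in B$ near $q$, both $v_\sigma-v$ and
(when $n\in\Lambda$) $W-v$ decay at exactly the rate predicted by geometrical optics,
although the coefficients are only measurable. These are Propositions \ref{Player} and
\ref{Pobst}. If the two echoes cancel, their arrival times must agree for all such $y$,
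and this forces $\partial D$ to be flat. Moving the receiver away from the source is
also the idea of the bistatic enclosure method \cite{I3}.

The paper is organized as follows. Section \ref{S2} gives estimates of $\Phi_\tau$
which replace the steepest descent analysis of \cite{IK,IKK}. Sections \ref{S3} and
\ref{S4} treat the waves reflected by the layers and by the obstacle. Theorems
\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}.

\section{The fundamental solution of the layered medium}\label{S2}

We assume $f\ge0$ and $\tau\ge1$, and write $l_0=l(D,B)$. Positive constants $c,C$ are
independent of $\tau$, and $o(1)$ refers to $\tau\to\infty$. Since
$W=\int_0^\infty e^{-\tau t}u\,dt$ and $\|u(\cdot,t)\|_{H^1}\le C(1+t)$, we have
\begin{equation}\label{wW}
\|w-W\|_{H^1(\R^3)}=O(e^{-\tau T}).
\end{equation}
We begin with a known property of laminates (cf. \cite{CKV}).

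\begin{Lemma}\label{Lgrad}
Let $\nabla\cdot\gamma_0\nabla Z=\tau^2Z$ in a ball of radius $2/\tau$. In the
concentric ball of radius $1/\tau$ we have $|\nabla Z|\le C\tau\sup|Z|$. If $Z>0$,
then $|\nabla Z|\le C\tau Z$ there.
\end{Lemma}
\begin{pf}
By scaling let $\tau=1$. Horizontal derivatives of $Z$ solve the same equation. So
Caccioppoli's inequality and the local boundedness of solutions bound $\nabla'Z$ and
the horizontal Laplacian $\Delta'Z$ in a smaller ball. Then
$\partial_{x_3}(\gamma_0\partial_{x_3}Z)=Z-\gamma_0\Delta'Z$ is bounded, and hence so
is $\partial_{x_3}Z$. The last assertion follows from Harnack's inequality.
\end{pf}

We use two results on the heat kernel $P_t(x,y)$ of a divergence form operator with
bounded measurable, symmetric, uniformly elliptic coefficients. Aronson \cite{Ar} proved
$$
C^{-1}t^{-3/2}e^{-C|x-y|^2/t}\le P_t(x,y)\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}\qquad(t>0),
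$$
where $C$ depends only on the ellipticity bounds. Norris \cite{No} proved Varadhan's
formula $t\log P_t(x,y)\to-l(x,y)^2/4$ as $t\to0$, where $l$ is the distance defined by
the coefficients as in Section 1. Since $\Phi_\tau=\int_0^\infty e^{-\tau^2t}P_t\,dt$
and $\min_{s>0}(s+l^2/4s)=l$, these give
\begin{gather}
C^{-1}e^{-C\tau|x-y|}\le|x-y|\,\Phi_\tau(x,y)\le Ce^{-\tau|x-y|/C},\label{aronson}\\
\Phi_\tau(x,y)=e^{-\tau(l(x,y)+o(1))}\qquad(x\ne y).\label{norris}
\end{gather}
By Lemma \ref{Lgrad}, (\ref{norris}) is locally uniform. Let $g\ge0$ be a nonzero $L^2$
function supported in $\ov B$ and put $v^g=\int\Phi_\tau(\cdot,y)g(y)dy$, so that
$v=v^f$. Then, locally uniformly outside $\ov B$,
\begin{equation}\label{vg}
v^g(x)=e^{-\tau(l(x,\,{\rm supp}\,g)+o(1))}.
\end{equation}

Next, let $\sigma\in\cL$, and let $V(x_3)$ be bounded with a positive lower bound. Put
\begin{equation}\label{weyl}
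m[\sigma,V](s)=\min\Big\{\int_{-\infty}^s(\sigma|\chi'|^2+V\chi^2)\ \Big|\
\chi\in H^1(-\infty,s),\ \chi(s)=1\Big\}.
\end{equation}
A nontrivial solution of $(\sigma\phi')'=V\phi$ which is bounded at $-\infty$ is a
multiple of the minimizer. It has no zeros, and $\sigma\phi'/\phi=m[\sigma,V]$. The
function $m$ increases with $\sigma$ and $V$, and equals $\sqrt{\sigma V}$ when these
are constant. In particular
$$
\mu_\tau(x_3)=\frac{m[\gamma_0,\tau^2](x_3)}{\tau\gamma_0(x_3)}
\qquad\text{satisfies}\qquad c\le\mu_\tau\le C.
$$

\begin{Prop}\label{Pfs}
Let $x_3\le0$ and $y\in\ov B$, and put $e_3=(0,0,1)$.

\noindent(1) For every $r>0$ there is $C_r$ such that
$\log\Phi_\tau(x,y)+C_r\tau|x'|^2$ is convex in $x'$ on $|x'-y'|\le r$.

\noindent(2) For every $\delta>0$ there are $r,\tau_0>0$ such that
$|\nabla_x\log\Phi_\tau(x,y)-\tau\mu_\tau(x_3)e_3|\le\delta\tau$ whenever
$|x'-y'|\le2r$ and $\tau\ge\tau_0$.

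\noindent(3) If $x'\ne y'$, there is $c>0$ such that
$l(x,y+\ve(x'-y',0))\le l(x,y)-c\ve$ for small $\ve>0$.
\end{Prop}
\begin{pf}
The Fourier transform of $\Phi_\tau$ in $x'-y'$ is $G(|\xi'|^2)$, where $G(\lambda)$ is
the kernel at $(x_3,y_3)$ of
$G_\lambda=(-\partial_{x_3}\gamma_0\partial_{x_3}+\tau^2+\lambda\gamma_0)^{-1}$.
The operators
$(-\partial_\lambda)^jG_\lambda=j!\,(G_\lambda\gamma_0)^jG_\lambda$ have positive
kernels. By Bernstein's theorem $G(\lambda)=\int_0^\infty e^{-a\lambda}d\nu(a)$ with a
positive measure $\nu$. Put $\kappa=\sqrt{\tau^2+\lambda}$,
$m=m[\gamma_0,\tau^2+\lambda\gamma_0]\ge c\sqrt\lambda$ and $d=y_3-x_3\ge q_3$. Then
$$
G(\lambda)=\frac{e^{-\kappa y_3}}{\kappa+m(0)}\exp\Big(-\int_{x_3}^0\frac m{\gamma_0}\,ds\Big)
\le e^{-cd\sqrt\lambda}.
$$
Hence $\nu([0,a])\le\inf_\lambda e^{a\lambda}G(\lambda)\le e^{-cd^2/a}$. Fourier
inversion now shows that $\Phi_\tau$ is a mixture of Gaussians:
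\begin{equation}\label{mix}
\Phi_\tau(x,y)=\int_0^\infty\Gamma_a\,d\nu(a),\qquad
\Gamma_a=\frac{e^{-\rho/4a}}{4\pi a},\quad\rho=|x'-y'|^2.
\end{equation}
A dyadic decomposition gives $\int_0^{a_0}a^{-3}d\nu\le Ce^{-cd/a_0}$ for $a_0\le1$.
On the other hand, (\ref{aronson}) gives $\Phi_\tau\ge ce^{-C\tau d}$ for
$\rho\le r^2$. Split (\ref{mix}) at $a_0=\ve/\tau$ with a small fixed $\ve$. We obtain
\begin{equation}\label{mom}
\int_0^\infty a^{-j}\Gamma_a\,d\nu\le C_r\tau^j\Phi_\tau\qquad(j=1,2,\ \rho\le r^2),
\end{equation}
uniformly in $x_3\le0$ and $y\in\ov B$.

For a horizontal unit vector $e$ we have
$\partial_e^2\Gamma_a=((\partial_e\log\Gamma_a)^2-1/2a)\Gamma_a$. The Cauchy--Schwarz
inequality and (\ref{mom}) yield $\partial_e^2\log\Phi_\tau\ge-C_r\tau$, which is (1).

For $\rho\le1$, (\ref{mom}) also gives
$$
|\nabla'\Phi_\tau|\le C\tau\sqrt\rho\,\Phi_\tau,\qquad
|\Delta'\Phi_\tau|\le C(\tau^2\rho+\tau)\Phi_\tau.
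$$
On the vertical half-line through $x$, $\Phi_\tau$ is a bounded solution of
$(\gamma_0\phi')'=V\phi$ with $V=\tau^2-\gamma_0\Delta'\Phi_\tau/\Phi_\tau$. Here
$|V/\tau^2-1|\le C(\rho+\tau^{-1})$. When this bound is less than $1/2$, (\ref{weyl})
shows that $\gamma_0\partial_{x_3}\log\Phi_\tau=m[\gamma_0,V]$ differs from
$m[\gamma_0,\tau^2]$ by at most $C(\rho+\tau^{-1})\tau$. This proves (2).

Finally, (\ref{mix}) is log-convex in $\rho$. By (\ref{norris}), $l(x,y)$ is a concave
function of $\rho\in[0,\infty)$ for fixed $x_3,y_3$. It tends to infinity, so its
one-sided derivatives are positive. This gives (3).
\end{pf}

\section{Snell's law and the waves reflected by the layers}\label{S3}

Fix $\sigma\in\cL$. Choose $\theta_0>0$ so small that $2\theta_0^2\gamma_0<1$,
$2\theta_0^2\sigma<1$, and $2\theta_0$ is less than the decay rate $1/C$ in
(\ref{aronson}) for both media. For $\theta\in\R^2$ with $|\theta|\le\theta_0$ put
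$k=k(s,\theta)=(\gamma_0(s)^{-1}-|\theta|^2)^{1/2}$. All integrals of $k$ and $k^{-1}$
are taken in $s$.

\begin{Lemma}\label{Lsnell}
(1) If $x_3<y_3$, then $l(x,y)\ge\theta\cdot(y'-x')+\int_{x_3}^{y_3}k$. Equality holds
if $y'-x'=\theta\int_{x_3}^{y_3}k^{-1}$.

\noindent(2) $l(x,B)=l(x,p)-\eta$ for $x\notin B$.

\noindent(3) Let $x_3\le0$. If $x'\ne0$, then $l(x,q)>l(x,B)$. If $x'=0$, then
$l(x,y)>l(x,B)$ for $y\in\ov B\setminus\{q\}$.

\noindent(4) $l(n,B)=l(n,q)=l_0$, and $l(x,B)>l_0$ if $x_3\le n_3$ and $x\ne n$.
\end{Lemma}
\begin{pf}
For (1), use $\varphi=\theta\cdot x'+\int_0^{x_3}k$ in the definition of $l$.
Conversely, the ray $s\mapsto(x'+\theta\int_{x_3}^sk^{-1},s)$ has optical length
$\int(\gamma_0k)^{-1}=\int(k+|\theta|^2k^{-1})$. Integrate an admissible $\varphi$ along
almost every horizontal translate of the ray and use continuity. This gives the equality.

For (2), use the triangle inequality and $\varphi=\min\{|x-p|,\eta\}+l(x,B)$.

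If $x'\ne0$, the point $q+\ve(x',0)$ is within $O(\ve^2)$ of $B$. So Proposition
\ref{Pfs}(3) gives $l(x,B)\le l(x,q)-c\ve+C\ve^2$, which proves the first part of (3).
The rest of (3), and (4), follow from (1) and (2) with $\theta=0$ or $\theta=-\ve x'$.
\end{pf}

The right side of the inequality in (1) is strictly concave in $\theta$, and the
condition for equality is its critical point equation. Hence in a cone
$|x'-y'|\le c(y_3-x_3)$ the distance $l(x,y)$ is the maximum of that expression. In
this cone $\nabla_{y'}l$ is the maximizing $\theta$, and $l$ decreases in $x_3$ at a rate
bounded below.

For $\zeta\le0$ and $y_3>0$ define
$$
t_\zeta(y)=\max_{|\theta|\le\theta_0}\{\theta\cdot y'+A(\theta,y_3)\},\qquad
A(\theta,y_3)=\int_\zeta^{p_3}k+\int_\zeta^{y_3}k-\eta.
$$
For $y$ near $q$ the maximizer $\theta(y)$ is small and is characterized by
\begin{equation}\label{crit}
y'=\theta\Big(\int_\zeta^{p_3}k^{-1}+\int_\zeta^{y_3}k^{-1}\Big).
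\end{equation}
Thus $t_\zeta(y)$ is the arrival time at $y$ of the reflection from the plane
$x_3=\zeta$, and $\nabla't_\zeta=\theta(y)$. Taking $\theta=0$ gives
\begin{equation}\label{tz}
t_{\zeta(\sigma)}(y)\ge2l_\sigma+y_3-q_3,\qquad t_{\zeta(\sigma)}(q)=2l_\sigma.
\end{equation}

We need the local uniqueness theorem of Langer and Woracek \cite{LW} for canonical
systems $Y'=zJH(t)Y$. Let $H_1,H_2$ be nonnegative, locally integrable $2\times2$
Hamiltonians on $[0,\infty)$ in the limit point case. Suppose that their Weyl
coefficients at $z=i\tau$ differ by $O(e^{-(2a-\ve)\tau})$ for every $\ve>0$. The theorem
states that $H_2=(H_1\circ\lambda)\lambda'$ on the initial intervals where
$\int_0^t\sqrt{\det H_j}<a$, with an increasing absolutely continuous change of variable
$\lambda$ between these intervals.

\begin{Lemma}\label{LLW}
Let $\sigma_1,\sigma_2\in\cL$ and $2|\theta|^2\sup\sigma_j<1$. Put
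$m_j=m[\sigma_j,\tau^2(1-|\theta|^2\sigma_j)](0)$. Suppose that $s<0$ and
$m_1-m_2=O(e^{-2a\tau})$ with $a=\int_s^0(\sigma_1^{-1}-|\theta|^2)^{1/2}$. Then
$\sigma_1=\sigma_2$ a.e. on $(s,0)$.
\end{Lemma}
\begin{pf}
The equation $(\sigma_j\phi')'=\tau^2(1-|\theta|^2\sigma_j)\phi$ is the canonical system
for $(\phi,\sigma_j\phi'/i\tau)(-t)$ with $z=i\tau$ and
$H_j(t)={\rm diag}(1-|\theta|^2\sigma_j(-t),\,1/\sigma_j(-t))$. Its Weyl coefficient is
$i\tau/m_j$, and $c\le m_j/\tau\le C$. Hence $H_2=(H_1\circ\lambda)\lambda'$ on the
intervals above. The ratio of the diagonal entries is
$\sigma_j(1-|\theta|^2\sigma_j)$, which is strictly increasing in $\sigma_j$ in our
range. So $\sigma_2(-t)=\sigma_1(-\lambda(t))$, and then $\lambda'=1$.
\end{pf}

\begin{Prop}\label{Player}
Let $\zeta=\zeta(\sigma)>-\infty$.

\noindent(1) $|(v_\sigma-v)(y)|\le e^{-\tau(t_\zeta(y)+o(1))}$ locally uniformly in
$\R^3_+$.

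\noindent(2) Let $y_0\in B$ be sufficiently near $q$. There is no $\ve>0$ such that
$v_\sigma-v=O(e^{-\tau(t_\zeta(y_0)+\ve)})$ uniformly in a neighborhood of $y_0$.
\end{Prop}
\begin{pf}
We have
$(v_\sigma-v)(y)=-\int_{x_3<\zeta}(\sigma-\gamma_0)\nabla v_\sigma\cdot
\nabla_x\Phi_\tau(x,y)dx$.
By Lemma \ref{Lgrad} this is at most $C\tau^2\int_{x_3<\zeta}v_\sigma\Phi_\tau\,dx$ in
modulus. Let $x_3\le\zeta$. By Lemma \ref{Lsnell} applied to $\sigma$, the distance from
$B$ to $x$ in the medium $\sigma$ is at least
$\theta\cdot x'+\int_\zeta^{p_3}k-\eta$. Also
$l(x,y)\ge\theta\cdot(y'-x')+\int_\zeta^{y_3}k$. So the sum of the two distances is at
least $t_\zeta(y)$. Now use (\ref{norris}) and (\ref{vg}) for bounded $x$, and
(\ref{aronson}) for large $x$. This proves (1).

For (2) we use the classical plane wave decomposition, or slant stack. Suppose that
such an $\ve$ exists. Let $\theta=\theta(y_0)$, let $y_3$ be the height of $y_0$, and put
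$$
V_\sigma(s)=\int_{\R^2}e^{\tau\theta\cdot y'}v_\sigma(y',s)dy'.
$$
By (\ref{crit}), $t_\zeta(y)-\theta\cdot y'>A(\theta,y_3)$ for $y'\ne y_0'$, with
equality at $y_0'$. Use the supposed bound near $y_0'$, (1) on the rest of a large disc,
and (\ref{aronson}) outside that disc. For some $\ve'>0$ we get
\begin{equation}\label{stack}
(V_\sigma-V_{\gamma_0})(y_3)=O(e^{-\tau(A(\theta,y_3)+\ve')}).
\end{equation}

On the other hand, $V_\sigma$ is the bounded solution of
$-(\sigma V')'+\tau^2(1-|\theta|^2\sigma)V=\int e^{\tau\theta\cdot x'}f\,dx'$. Put
$k_+=(1-|\theta|^2)^{1/2}$ and $m_\sigma=m[\sigma,\tau^2(1-|\theta|^2\sigma)](0)$.
Solving the equation on $s>0$ gives
$$
(V_\sigma-V_{\gamma_0})(y_3)=
\frac{(m_{\gamma_0}-m_\sigma)e^{-\tau k_+y_3}}{(\tau k_++m_\sigma)(\tau k_++m_{\gamma_0})}
\int fe^{\tau(\theta\cdot x'-k_+x_3)}dx.
$$
Since $f\ge0$ and ${\rm supp}\,f=\ov B$, the last integral is
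$e^{\tau(\eta-k_+p_3+o(1))}$. Moreover $A=2\int_\zeta^0k+k_+(p_3+y_3)-\eta$. So
(\ref{stack}) yields
$$
m_{\gamma_0}-m_\sigma=O\Big(\exp\Big(-\tau\Big(2\int_\zeta^0k+\ve'/2\Big)\Big)\Big).
$$
By Lemma \ref{LLW}, $\sigma=\gamma_0$ a.e. on $(s,0)$ for some $s<\zeta$. This
contradicts the definition of $\zeta(\sigma)$.
\end{pf}

\section{The waves reflected by the obstacle}\label{S4}

\begin{Lemma}\label{Lmono}
(1) For $g$ as in (\ref{vg}), $\|\nabla v^g\|=e^{-\tau(l(D,\,{\rm supp}\,g)+o(1))}$.

\noindent(2) Let $B_1,B_2\subset\ov B$ be compact and suppose that
$l(x,B_1)+l(x,B_2)>2l_0$ on $\ov D$. Then, for some $\ve>0$ and uniformly for
$y_j\in B_j$,
$$
\langle K\nabla\Phi_\tau(\cdot,y_1),\nabla\Phi_\tau(\cdot,y_2)\rangle
=O(e^{-\tau(2l_0+\ve)}).
$$
\end{Lemma}
\begin{pf}
The upper bound in (1) follows from (\ref{vg}) and Lemma \ref{Lgrad}. For
$0\le\chi\in C_0^\infty(D)$ the equation gives
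$\tau^2\int\chi v^g=-\int\gamma_0\nabla v^g\cdot\nabla\chi\le C_\chi\|\nabla v^g\|$.
Taking $\chi$ supported near an almost nearest point of $D$ gives the lower bound.

For (2), put $d_j=l(\cdot,B_j)$ and $\psi=\delta\tau(d_1-d_2)$ with a small $\delta>0$.
By Lemma \ref{LK}(3) the expression is at most
$C\|e^\psi\nabla\Phi_\tau(\cdot,y_1)\|\,\|e^{-\psi}\nabla\Phi_\tau(\cdot,y_2)\|$ in
modulus. On $\ov D$ we have $d_j\ge l_0$, so both $(1-\delta)d_1+\delta d_2$ and
$\delta d_1+(1-\delta)d_2$ exceed $l_0$. Now apply (\ref{norris}) and Lemma \ref{Lgrad}.
\end{pf}

Lemmas \ref{LK} and \ref{Lmono}(1) give
\begin{equation}\label{mono}
\pm\int f(W-v)dx=e^{-\tau(2l_0+o(1))},\qquad
\sup_B|W-v|\le e^{-\tau(2l_0+o(1))}.
\end{equation}
With (\ref{wW}), this is already the conclusion of \cite{IK,IKK} for a known
$\gamma_0\in\cL$. For an unknown background we need the echo at individual receivers.
Its expected arrival time is
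$$
t_D(y)=\min_{x\in\ov D}\{l(x,B)+l(x,y)\}.
$$
By Lemma \ref{Lsnell}(3) and (4),
\begin{equation}\label{only}
l(x,B)+l(x,q)>2l_0\qquad(x\in\ov D,\ x\ne n).
\end{equation}

\begin{Prop}\label{Pobst}
Uniformly for $y\in\ov B$ near $q$ the following hold.

\noindent(1) If $n\notin\Lambda$, then $(W-v)(y)=O(e^{-\tau(2l_0+\ve)})$ for some $\ve>0$.

\noindent(2) If $n\in\Lambda$, then $\pm(W-v)(y)=e^{-\tau(t_D(y)+o(1))}$.
\end{Prop}
\begin{pf}
Part (1) follows from (\ref{only}) and Lemma \ref{Lmono}(2), with $B_1=\ov B$ and $B_2$ a
small neighborhood of $q$ in $\ov B$.

We prove (2). Let $Q\subset\R^3_-$ be a compact circular cylinder about the $x_3$-axis
containing $\ov D$. Let $\delta>0$ be small, to be fixed at the end, and take $r$ from
Proposition \ref{Pfs}(2). By Lemma \ref{Lsnell}(3), (\ref{norris}) and compactness, there
is $r_1\in(0,r)$ with the following property. For $x\in Q$ with $|x'|\le r_1$, the part
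$|y'|\ge r$ of the integral $v(x)=\int\Phi_\tau(x,y)f(y)dy$ is at most $e^{-c\tau}v(x)$
for large $\tau$. With Lemma \ref{Lgrad} this gives
\begin{equation}\label{vdir}
|\nabla\log v-\tau\mu_\tau e_3|\le2\delta\tau\qquad(x\in Q,\ |x'|\le r_1).
\end{equation}
Again by Lemma \ref{Lsnell}(3), there is $\ve\in(0,r)$ such that
$l(x,q)\ge l(x,B)+4\ve$ for $x\in Q$ with $|x'|\ge r_1$.

Let $y\in\ov B$ with $|y-q|\le\ve$, and write $\Phi=\Phi_\tau(\cdot,y)$. On $Q$ define
$$
\psi=\max\Big\{\frac12\log\frac\Phi v,\ -\ve\tau\Big\},\qquad Q_1=\{\psi>-\ve\tau\}.
$$
For $|x'|\ge r_1$ we have $l(x,y)\ge l(x,B)+3\ve$. Hence $Q_1\subset\{|x'|<r_1\}$ for
large $\tau$. By (\ref{vdir}) and Proposition \ref{Pfs}(2),
\begin{equation}\label{close}
|\nabla\log\Phi-\nabla\log v|\le3\delta\tau,\qquad
c\tau\le|\nabla\log v|\le C\tau\qquad\text{in }Q_1.
\end{equation}
Thus $|\nabla\psi|\le2\delta\tau$ in $Q$. Composing $\psi$ with the projection onto the
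convex set $Q$ extends it to $\R^3$ with the same bound.

Put $E_1=e^\psi\nabla v$ and $E_2=e^{-\psi}\nabla\Phi$. In $Q_1$ these equal
$\sqrt{\Phi v}\,\nabla\log v$ and $\sqrt{\Phi v}\,\nabla\log\Phi$. In $D\setminus Q_1$ we
have $\Phi\le e^{-2\ve\tau}v$, and so
$$
|E_1|+|E_2|+\tau\sqrt{\Phi v}\le C\tau e^{-\ve\tau}v\le e^{-\tau(l_0+\ve+o(1))}.
$$
Since $D$ is open, (\ref{norris}) and (\ref{vg}) give
$\int_D\Phi v\,dx=e^{-\tau(t_D(y)+o(1))}$ uniformly in $y$. Since $n\in\ov D$, we have
$t_D(y)\le2l_0+\ve$. Therefore $D\setminus Q_1$ makes a negligible contribution, and
(\ref{close}) yields, for large $\tau$,
$$
\|E_1\|^2=e^{-\tau(t_D(y)+o(1))},\qquad\|E_1-E_2\|\le C\delta\|E_1\|.
$$
Here $C$ is independent of $\delta$. By Lemma \ref{LK}(1) and (3),
$$
-(W-v)(y)=\langle e^\psi Ke^{-\psi}E_1,E_2\rangle
=\langle KE_1,E_1\rangle+O(\delta)\|E_1\|^2.
$$
For small $\delta$, Lemma \ref{LK}(2) gives the assertion.
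\end{pf}

We now compare $t_D$ with $t_*=t_{n_3}$, the arrival time of the reflection from the plane
through $n$. For $y$ near $q$ the point of that reflection is
$$
X(y)=\Big(\theta\int_{n_3}^{p_3}k^{-1},\ n_3\Big),\qquad\theta=\theta(y).
$$
By (\ref{crit}), for fixed $y_3$ the map $y'\mapsto X(y)$ is a diffeomorphism from a disc
about $0$ onto a horizontal disc about $n$.

\begin{Lemma}\label{Lflat}
Let $n\in\Lambda$, and let $t_D=t_*$ on an open set $U\subset B$ lying sufficiently near
$q$. Then for each $y\in U$ we have $X(y)\in\partial D$, and no point of $\ov D$ lies
vertically above $X(y)$.
\end{Lemma}
\begin{pf}
Put $F=l(\cdot,B)+l(\cdot,y)$, $X=X(y)$ and $\theta=\theta(y)$. Lemma \ref{Lsnell} gives
$F(X)=t_*(y)$. Let $x$ minimize $F$ on $\ov D$, so that $F(x)=F(X)$. By (\ref{only}), $x$
is near $n$ when $y$ is near $q$. Hence the remarks after Lemma \ref{Lsnell} apply.

The function $\tilde y\mapsto l(x,B)+l(x,\tilde y)-t_*(\tilde y)$ is nonnegative on $U$ and
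vanishes at $y$. So $\nabla_{y'}l(x,y)=\theta$, that is,
$y'-x'=\theta\int_{x_3}^{y_3}k^{-1}$. Since $y'-X'=\theta\int_{n_3}^{y_3}k^{-1}$, we get
$|x'-X'|\le C|\theta||x_3-n_3|$. The function $F$ is Lipschitz, and near the axis it
decreases in $x_3$ at a rate at least $c$. Thus
$$
0=|F(x)-F(X)|\ge(c-C|\theta|)\,|x_3-n_3|.
$$
As $\theta$ is small, $x=X$. Finally $F(X',s)<F(X)=t_D(y)$ for $n_3<s<0$. So these points
are not in $\ov D$, and $X\in\partial D$.
\end{pf}

\section{Proof of Theorem \ref{T1}}\label{S5}

By (\ref{wW}) we may replace $w$ by $W$. Put $Z=W-v_\sigma$, so that
\begin{equation}\label{Z}
v_\sigma-v=(W-v)-Z.
\end{equation}
The inequality $\le$ in (\ref{main}) follows from (\ref{mono}), Proposition
\ref{Player}(1) and (\ref{tz}). Suppose that it is strict, so that for some $\ve>0$
\begin{equation}\label{contra}
\|Z\|_{L^2(B)}=O(e^{-\tau(2\min\{l_0,l_\sigma\}+\ve)}).
\end{equation}
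Since $\Delta Z=\tau^2Z$ in $B$, the function $Z^2$ is subharmonic. Hence the same bound
holds pointwise, locally uniformly in $B$.

If $l_\sigma>l_0$, integrate (\ref{Z}) against $f$. Then (\ref{contra}), Proposition
\ref{Player}(1) and (\ref{tz}) contradict (\ref{mono}). If $l_\sigma<l_0$, then
(\ref{mono}) and (\ref{Z}) give $v_\sigma-v=O(e^{-\tau(2l_\sigma+\ve')})$ locally uniformly
in $B$, for some $\ve'>0$. By (\ref{tz}) this contradicts Proposition \ref{Player}(2) for
$y_0$ near $q$.

It remains to treat $l_\sigma=l_0$, that is, $\zeta(\sigma)=n_3$. We first show that
$\Lambda'=\Lambda\setminus\{n\}$ is compact and nonempty. This is clear if
$n\notin\Lambda$. Let $n\in\Lambda$. Near $q$ we have $t_D<2l_0+\ve$. So (\ref{Z}),
(\ref{contra}) and Proposition \ref{Pobst}(2) give
$$
|v_\sigma-v|=e^{-\tau(t_D+o(1))}
$$
locally uniformly in the part of $B$ near $q$. Proposition \ref{Player}(1) then gives
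$t_D\ge t_*$ there, and Proposition \ref{Player}(2) gives $t_D\le t_*$. By Lemma
\ref{Lflat}, $\partial D$ contains a horizontal disc centered at $n$, and no point of
$\ov D$ lies above this disc. By Lemma \ref{Lsnell}(4), $n$ is isolated in $\Lambda$. Since
$D$ is not exceptional, $\Lambda'\ne\emptyset$.

We now use the echo of $\Lambda'$, which arrives away from $q$. For $r>0$ put
$$
B_1=\{y\in\ov B\mid|y-q|\le r\},\qquad B_2=\ov{B\setminus B_1},\qquad
f_j=f\,{\bf 1}_{B_j}.
$$
Points of $\Lambda'$ are off the axis. By Lemma \ref{Lsnell}(3) and compactness we can choose
$r$ so small that $l(x,B_1)>l_0$ on $\Lambda'$. Then $l(D,B_2)=l_0$. The same lemma gives
$l(n,B_2)>l_0$. Hence $l(x,B_1)+l(x,B_2)>2l_0$ on $\ov D$, and Lemmas \ref{LK} and
\ref{Lmono} give
$$
\pm\int f_2(W-v)dx=\mp\langle K\nabla v^{f_2},\nabla v^{f_2}\rangle
\mp\langle K\nabla v^{f_1},\nabla v^{f_2}\rangle=e^{-\tau(2l_0+o(1))}.
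$$
On $B_2$ we have $y_3\ge q_3+c$. So by Proposition \ref{Player}(1), (\ref{tz}) and
(\ref{contra}), both $\int f_2(v_\sigma-v)dx$ and $\int f_2Z\,dx$ are
$O(e^{-\tau(2l_0+\ve')})$ for some $\ve'>0$. This contradicts (\ref{Z}) and proves
(\ref{main}). The last assertion follows because $l_\sigma\ge l_0$ if and only if
$\zeta(\sigma)\le n_3$.\hfill$\blacksquare$

\medskip
\noindent Proof of Corollary \ref{C1}: Let $l_1\le l_2$ be the two distances. Put
$\gamma_0=\gamma_0^{(1)}$, $\sigma=\gamma_0^{(2)}$ and $l_0=l_1$. By (\ref{wW}) and
(\ref{mono}) for the second medium, $N_\sigma\le e^{-\tau(\min\{2l_2,T\}+o(1))}$. Theorem
\ref{T1} for the first medium then gives $\min\{2l_2,T\}\le2\min\{l_1,l_\sigma\}$. Since
$T>2l_1$, we conclude that $l_2=l_1\le l_\sigma$. In particular the two media have the same
$n$ and the same $t_*$ near $q$.

Suppose that the types differ. Let $W_j$ be the function $W$ of the $j$-th medium, and put
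$R_1=W_1-v$ and $R_2=W_2-v_\sigma$. Then
\begin{equation}\label{RR}
v_\sigma-v=R_1-R_2+O(e^{-\tau T})
\end{equation}
in $L^2(B)$, and, as above, locally uniformly in $B$. The leading terms of $R_1$ and $-R_2$
in (\ref{mono}) and in Proposition \ref{Pobst}(2) have the same sign. Integrating
(\ref{RR}) against $f$ and using Proposition \ref{Player}(1), we find $l_\sigma=l_0$.

If $n$ lies in neither $\ov{D_j}$, then (\ref{RR}) and Proposition \ref{Pobst}(1) contradict
Proposition \ref{Player}(2). Otherwise let $t$ be the minimum of $t_{D_j}$ over those $j$ with
$n\in\ov{D_j}$. Then $|v_\sigma-v|=e^{-\tau(t+o(1))}$ locally uniformly in the part of $B$ near
$q$, so $t=t_*$ there by Proposition \ref{Player}. Hence for one such $j$ the closed set
$\{t_{D_j}=t_*\}$ has an interior point in this part of $B$. By Lemma \ref{Lflat},
$\partial D_j$ contains a horizontal disc, which is a contradiction.\hfill$\blacksquare$

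\section{Proof of Theorem \ref{T2}}\label{S6}

Put $\theta=\nabla L(0)$. There is $x\in\Lambda$ with $x'\ne0$. Proposition \ref{Pfs}(3) with
$y=p$ and Lemma \ref{Lsnell}(2) give $L(-\ve x')\le l_0-c\ve$. Hence $\theta\ne0$.

We claim that for every $\ve>0$ there is a neighborhood of $\Lambda$ in which
\begin{equation}\label{conc}
|\nabla'v+\tau\theta v|\le\ve\tau v\qquad\text{for large }\tau.
\end{equation}
If not, then by Lemma \ref{Lgrad} there are $\tau_j\to\infty$ and $x_j\to x\in\Lambda$ such
that $-\tau_j^{-1}\nabla'\log v(x_j)\to\xi\ne\theta$. A positive superposition of log-convex
functions is log-convex. So by Proposition \ref{Pfs}(1), $\log v+C\tau|x'|^2$ is convex in
$x'$ near $\ov D$. Write the tangent plane inequality at $x_j$, divide by $\tau_j$ and use
(\ref{vg}). For small $s\in\R^2$ we obtain
$$
L(s)\le l(x+(s,0),B)\le L(0)+\xi\cdot s+C|s|^2.
$$
This forces $\xi=\theta$, and the claim follows.

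For $i=1,2$ the function $Z_i=\partial_{x_i}v+\tau\theta_iv$ solves the background equation
near $\ov D$. By (\ref{conc}), Lemma \ref{Lgrad} and Harnack's inequality, near $\Lambda$ we
have
$$
|\nabla Z_i|\le C\ve\tau^2v,\qquad|\nabla v|\ge\tau|\theta|v/2.
$$
In the rest of $D$, $|\nabla Z_i|\le C\tau^2v$, and there $v$ is exponentially smaller than
$\|v\|$ by (\ref{vg}). Since $\ve$ is arbitrary, $\|\nabla Z_i\|=o(\tau)\|\nabla v\|$.

The background commutes with horizontal translations. Hence $\partial_{x_i}v\in H^1(\R^3)$,
and testing the equation for $v$ with it gives
$$
\int f\,\partial_{x_i}v\,dx=\frac12\int\partial_{x_i}(\gamma_0|\nabla v|^2+\tau^2v^2)dx=0.
$$
Thus the layers do not contribute to $J_f$. Also
$\partial_{y_i}\Phi_\tau=-\partial_{x_i}\Phi_\tau$. By Lemma \ref{LK},
\begin{align*}
\int f\,\partial_{x_i}W\,dx&=\langle K\nabla v,\nabla\partial_{x_i}v\rangle
=-\tau\theta_i\langle K\nabla v,\nabla v\rangle+\langle K\nabla v,\nabla Z_i\rangle\\
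&=\tau(\theta_i+o(1))\int f(W-v)dx.
\end{align*}
The theorem now follows from (\ref{wW}) and (\ref{mono}).\hfill$\blacksquare$

\section{Proof of Theorem \ref{T3}}\label{S7}

The proof continues the plane wave decomposition analytically in the angle of incidence
$\alpha$, from $\alpha=0$ to $\alpha=\pi$. The contribution of the lower half-space depends
only on $\sin\alpha$ and returns to its initial value. The contribution of the source does not.

Let $\sigma_j$, $h_j$, $u_j$, $W_j$ $(j=1,2)$ belong to the two media. In this section $c$ and
$C$ depend only on $B$ and $M$. The constants implied by $O(\cdot)$ are independent of the
parameter $\lambda\to\infty$ introduced below.

\medskip
\noindent{\it Step 1. The waves agree in the upper half-space.}
Extended by zero to $t<0$, the difference $u_1-u_2$ solves the free wave equation in
$\R^3_+\times\R$ and vanishes on $B\times(-\infty,T)$. By the Holmgren--John theorem \cite{J}
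and the convexity of $\R^3_+$, it vanishes for $x\in\R^3_+$ and $t<T-|x-p|$. By the finite
propagation speed, $u_j=0$ for $|x-p|>\eta+\sqrt M\,t$. Hence
\begin{equation}\label{up}
u_1=u_2\qquad\text{for }x\in\R^3_+,\ t<(T-\eta)/(1+\sqrt M).
\end{equation}

\noindent{\it Step 2. Solutions decaying at depth.}
Let ${\mathcal O}$ be the open set of $(\alpha,\beta)\in{\bf C}^2$ with ${\rm Re}\,\beta>0$ and
$$
\beta^2(1-s\sin^2\alpha)\notin(-\infty,0]\qquad
\text{for all }s\in[M^{-1},M]\text{ with }|s-1|\ge M^{-1}.
$$
The points $(0,1)$ and $(\pi,1)$ lie in the same component of ${\mathcal O}$. To see this,
first move $\beta$ from $1$ to $e^{i\pi/4}$ along the unit circle, with $\alpha=0$. Then move
$\alpha$ to $\pi/2$ through $\{0<{\rm Re}\,\alpha<\pi/2,\ {\rm Im}\,\alpha>0\}$. There
$i(1-s\sin^2\alpha)$ has positive real part, and at $\alpha=\pi/2$ it equals $i(1-s)$, which is
not real. The symmetry $\alpha\mapsto\pi-\alpha$ completes the path. Fix a connected open set
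${\mathcal O}'$ containing this path, with compact closure in ${\mathcal O}$.

Put $\tau=\lambda\beta$ with $\lambda\ge1$, and consider
\begin{equation}\label{ode}
-(\sigma_j\phi')'+\tau^2(1-\sigma_j\sin^2\alpha)\phi=0.
\end{equation}
On $(-\infty,-M)$ the values of $\beta^2(1-\sigma_j\sin^2\alpha)$ lie in a compact segment which
misses $(-\infty,0]$. The convex hull of this segment and the point $1$ misses $0$. So after
multiplication by a unimodular constant, the form of (\ref{ode}) on this half-line is coercive
with respect to $\int(|\phi'|^2+\lambda^2|\phi|^2)$, uniformly on ${\mathcal O}'$.

By the Lax--Milgram theorem there is a unique solution $\phi_j\in H^1(-\infty,-M)$ with
$\phi_j(-M)=1$. It is holomorphic on ${\mathcal O}$, and $|(\sigma_j\phi_j')(-M)|\le C\lambda$ on
${\mathcal O}'$. Continue it to $x_3\le0$ as a solution of (\ref{ode}), and put
$$
a_j=\phi_j(0),\qquad b_j=(\sigma_j\phi_j')(0),\qquad
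S_j=-\int h_j\nabla W_j\cdot\nabla(e^{\tau x_1\sin\alpha}\phi_j)dx,
$$
$$
\omega=a_1b_2-a_2b_1,\qquad P=a_1S_2-a_2S_1,\qquad Q=b_1S_2-b_2S_1.
$$
These functions depend on $\alpha$ only through $\sin\alpha$. Define also
$$
F=\int fe^{\tau(x_1\sin\alpha-x_3\cos\alpha)}dx,\qquad
\Xi=\omega F-\tau P\cos\alpha-Q.
$$
Each $W_j$ is holomorphic in ${\rm Re}\,\tau>0$ and is bounded in $H^1$ for
${\rm Re}\,\tau\ge c$. By Gronwall's inequality on $[-M,0]$, all the functions above are
holomorphic and $O(e^{C\lambda})$ on ${\mathcal O}'$.

\medskip
\noindent{\it Step 3. The function $\Xi$ is small.}
Let ${\mathcal N}\subset{\mathcal O}'$ be a small ball about $(0,1)$, depending only on $M$. For
$(\alpha,\beta)\in{\mathcal N}$ we have
${\rm Re}(\tau(t-x_1\sin\alpha))\ge\lambda(t/2-\eta)$ on the support of $u_j$. Hence
$$
\hat W_j(x_3)=\int_{\R^2}e^{\tau x_1\sin\alpha}W_j\,dx'
=\int_0^\infty\!\!\int_{\R^2}e^{-\tau(t-x_1\sin\alpha)}u_j\,dx'dt
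$$
converges in $H^1(\R)$. It solves (\ref{ode}) with the transform of
$f+\nabla\cdot(h_j\nabla W_j)$ on the right side. Put $U_j=\hat W_j(0)$ and
$V_j=\hat W_j'(+0)$. Green's formula with $\phi_j$ on $(-\infty,0)$, and with
$e^{-\tau x_3\cos\alpha}$ on $(0,\infty)$, gives
\begin{equation}\label{green}
b_jU_j-a_jV_j=S_j,\qquad\tau U_j\cos\alpha+V_j=F.
\end{equation}
Call a quantity {\it small} if it is $O(e^{-(cT-C)\lambda})$. By (\ref{up}), $U_1-U_2$ is
small, and by the second equation in (\ref{green}) so is $V_1-V_2$. The first equation then
shows that
\begin{equation}\label{small}
\omega U_1-P\quad\text{and}\quad\omega V_1-Q\quad\text{are small on }{\mathcal N}.
\end{equation}
Hence $\Xi$ is small on ${\mathcal N}$. Hadamard's three circles theorem, applied along a chain
of balls in ${\mathcal O}'$, gives
$$
|\Xi(\pi,1)|\le\big(\sup_{\mathcal N}|\Xi|\big)^\vartheta
\big(\sup_{{\mathcal O}'}|\Xi|\big)^{1-\vartheta}
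$$
with $\vartheta\in(0,1)$ depending only on $M$. So $\Xi(\pi,1)$ is small, with new constants.

\medskip
\noindent{\it Step 4. Conclusion.}
From now on $\tau=\lambda$, and all functions other than $\Xi$ are evaluated at $(0,1)$. Put
$H=p_3+\eta$. Green's formula with $e^{\tau x_3}$ on $(0,H)$ gives
$$
\int fe^{\tau x_3}dx+\tau U_1-V_1=2\tau e^{\tau H}\hat W_1(H).
$$
The functions $\omega$, $P$ and $Q$ take the same values at $(\pi,1)$ as at $(0,1)$. So
$\Xi(\pi,1)=\omega\int fe^{\tau x_3}dx+\tau P-Q$. By (\ref{small}), $\omega\hat W_1(H)$ is small.

The lower bound in (\ref{aronson}) also holds for the first medium with its obstacle. Since
$f\ge0$, it gives $\hat W_1(H)^{-1}=O(e^{C\tau})$. Therefore $\omega$ is small. Now
$\omega=a_1a_2(m_2-m_1)$ with $m_j=m[\sigma_j,\tau^2](0)$, and $a_j\ge1$ because $\phi_j$ is
increasing. Thus $m_1-m_2=O(e^{-(cT-C)\tau})$. Lemma \ref{LLW} with $\theta=0$ proves the first
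assertion.

In ${\mathcal C}(M)$ we have $l_0\le C$. If $T$ is large, then $T>2l_0$ and, by the first
assertion, the background $\sigma$ of any other medium in ${\mathcal C}(M)$ with the same data
satisfies $l_\sigma>l_0$. By (\ref{wW}), (\ref{mono}), Proposition \ref{Player}(1) and
(\ref{tz}),
$$
\pm\int f(w-v_\sigma)dx=e^{-\tau(2l_0+o(1))}.
$$
The left side is, up to the sign $\pm$, the indicator function $I_f$ of the other medium.
Comparing with (\ref{mono}) for that medium, we see that the distances and the types
agree.\hfill$\blacksquare$

\appendix
\section{Appendix. Proof of Lemma \ref{LK}}

Extend $E\in L^2(D)^3$ by zero, and let $r=r[E]\in H^1(\R^3)$ solve
$$
\int(\gamma\nabla r\cdot\nabla\phi+\tau^2r\phi)dx=-\int hE\cdot\nabla\phi\,dx
\qquad(\phi\in H^1(\R^3)).
$$
Define $KE=h(E+\nabla r)$. Since $\|\nabla r\|_{L^2}+\tau\|r\|_{L^2}\le C\|E\|$, the operator
$K$ is uniformly bounded. It is symmetric because $h$ and $\gamma$ are.

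We have $r[\nabla v]=W-v$, so $K\nabla v=h\nabla W$. Then (1) follows from
$(\tau^2-\nabla\cdot\gamma_0\nabla)(W-v)=\nabla\cdot(h\nabla W)$.

Dirichlet's principle for $r$ gives
$$
\langle KE,E\rangle=\min_{\phi\in H^1}\int
\big\{h(E+\nabla\phi)\cdot(E+\nabla\phi)+\gamma_0|\nabla\phi|^2+\tau^2\phi^2\big\}dx.
$$
Under (A1), the choice $\phi=0$ gives $\langle KE,E\rangle\le-C'\|E\|^2$. Under (A2), the
integrand on $D$ is at least $c(|E+\nabla\phi|^2+|\nabla\phi|^2)\ge c|E|^2/2$, and it is
nonnegative elsewhere. This proves (2).

For (3), put $r_\psi=e^\psi r[e^{-\psi}E]$. Testing with $e^\psi\phi$ gives
$$
\int\big\{\gamma(\nabla r_\psi-r_\psi\nabla\psi)\cdot(\nabla\phi+\phi\nabla\psi)
+\tau^2r_\psi\phi\big\}dx=-\int hE\cdot(\nabla\phi+\phi\nabla\psi)dx.
$$
With respect to the norm $|||\phi|||=\|\nabla\phi\|_{L^2}+\tau\|\phi\|_{L^2}$, both sides differ
from those defining $r[E]$ by forms of norm $O(\delta)$. For small $\delta$ the left side
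therefore remains coercive, and $|||r_\psi-r[E]|||\le C\delta\|E\|$. Since
$e^\psi Ke^{-\psi}E=h(E+\nabla r_\psi-r_\psi\nabla\psi)$, (3) follows.\hfill$\blacksquare$

\end{document}
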